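# Non-analytic fixed points and anomalous dimensions of the random-field O(N) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimensional reduction equates the critical exponents of the random-field O(N) model in $D$ dimensions with those of the pure model in $D-2$ dimensions. The fixed point that violates this rule in $4+\epsilon$ dimensions has so far been obtained numerically. We prove that the one-loop renormalization group equation has such a fixed point for every $3\le N<8+6\sqrt3$, with $\eta>\epsilon/(N-2)$ and $\eta<\bar\eta<2\eta$. Near the upper end of this interval we find the exponents in closed form. We then calculate the dimensions of the operators that drive the breakdown of dimensional reduction. They are obtained to order $\epsilon^3$ in $6-\epsilon$ dimensions, one order beyond the known result, to order $1/N$ for all $4<D<6$, and to all orders in $\epsilon$ for high powers of the field. The high powers stay irrelevant where the two-loop formula suggests otherwise. If the dimensional-reduction fixed point of the Ising model disappears by merging with another one, the new series places the merger at $D\approx5.04$.

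PACS numbers: 75.10.Nr, 64.60.Fr, 05.70.Jk

A weak quenched random field (RF) changes the universality class of a ferromagnet and can destroy its order [1]. The problem arises in diluted antiferromagnets, fluids in porous media and pinned vortex lattices. Perturbation theory gives a simple answer to all orders: the exponents are those of the pure system in two fewer dimensions [2]. This dimensional reduction is wrong for the three-dimensional Ising model [3]. Simulations find it violated at $D=4$ and accurately obeyed at $D=5$ [4].

Fisher showed that near four dimensions a whole function $R$ must be renormalized [5]. Feldman [6] solved the renormalization group (RG) equation for $R$ by numerical shooting at $N=3,4,5$. He found a non-analytic fixed point whose exponents violate dimensional reduction. The numerical solution was later extended to general $N$ and to two loops [7], and it gives $\bar\eta<2\eta$ [8]. Baczyk et al. [9] found that the dimensional-reduction fixed point loses stability at
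$$N_*=8+6\sqrt3=18.39\ldots$$
Their numerics could not resolve the new fixed point close to $N_*$. To our knowledge there is no proof that this fixed point exists, and no formula for its exponents.

Near six dimensions Feldman identified a family of dangerous operators $A_k$ and calculated their dimensions to order $\epsilon^2$. He argued that they are relevant for $k\gtrsim\epsilon^{-2}$, while noting that a firm conclusion requires all orders. Kaviraj, Rychkov and Trevisani [10] confirmed the two-loop dimensions. They expect level repulsion to keep large $k$ irrelevant, and they estimate that $A_2$ becomes marginal at $D\approx4.6$. The nonperturbative RG predicts instead that the fixed point disappears at $D=5.11\pm0.09$ [11]. The recent extension to long-range models also stops at two loops [12].

In the present paper we prove the existence of the non-analytic fixed point up to $N_*$ and calculate its exponents near $N_*$. We then obtain the dimensions of $A_k$ at three loops, at order $1/N$, and at large $k$.

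The exponents are defined by the connected and disconnected correlation functions at the transition, $G_{\rm con}\sim q^{-2+\eta}$ and $G_{\rm dis}\sim q^{-4+\bar\eta}$. In $D=4+\epsilon$ the replica Hamiltonian of the unit spins is
$$H_R=\int d^Dx\Big[\frac1{2T}\sum_a(\nabla{\bf S}_a)^2-\frac1{T^2}\sum_{ab}R({\bf S}_a{\bf S}_b)\Big].$$
Put $\cos\phi={\bf S}_a{\bf S}_b$ and $n=N-2$. At one loop the zero-temperature fixed point satisfies [5,6]
$$\epsilon R=R''^2-2R''R''(0)-n\Big[4RR''(0)+2\cot\phi\,R'R''(0)-\frac{R'^2}{\sin^2\phi}\Big],\tag{1}$$
with $\eta=-2R''(0)$ and $\bar\eta=(N-1)\eta-\epsilon$. Both exponents are fixed by one number $\kappa$:
$$\eta=\frac{\epsilon}{n-\kappa},\qquad \bar\eta=(1+\kappa)\eta .\tag{2}$$
Dimensional reduction means $\kappa=0$. The Schwartz–Soffer inequality [13] reads $\kappa\le1$.

Let $z=\cos\phi$, $s=\sin\phi$, and
$$\Delta=\frac2\eta\frac{dR}{dz},\qquad P=\frac{d\Delta}{dz},\qquad E=1+\frac{2R''}{\eta}=1-z\Delta+s^2P .$$
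Equation (1) becomes $E^2-1+n\Delta(\Delta-2z)+4(n+\kappa)R/\eta=0$. Its derivative is
$$EE_z+n(\Delta-z)P+\kappa\Delta=0.\tag{3}$$
Conversely, a solution of (3) with $\Delta(1)=1$, $E(1)=0$ and $0<\kappa\ne n$ determines $\eta$ and a solution $R$ of (1).

Our first result is the following. *For every real $N$ with $2<N<N_*$ there is a $\kappa\in(0,1)$ such that Eq. (3) has a solution on $-1<z<1$ with $\Delta>0$ and $P>0$, with $P$ bounded at $z=-1$, and with the cusp*
$$\Delta=1-b\phi+O(\phi^2),\qquad b=\sqrt{\kappa/(n+4)} .$$
The corresponding $R(\phi)$ is twice continuously differentiable on $[0,\pi]$, and $R'(0)=R'(\pi)=0$. For $3\le N<N_*$ we have $n>\kappa$. The fixed point then lies at $\epsilon>0$, and
$$(N-3)\,\eta<\epsilon<(N-2)\,\eta,\qquad \eta<\bar\eta<2\eta .\tag{4}$$
These strict inequalities hold in particular for all integers $N=3,\dots,18$. The proof has four steps.

*First, we construct the solution near the cusp.* Put $y=2\sin(\phi/2)$ and $X=1-\Delta$. Then $E=y^2/2+(1-y^2/4)(yX)'-y^2X/4$, and Eq. (3) integrates to
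$$E^2+nX^2-ny^2X+2(n+\kappa)\int_0^y tX(t)\,dt=\kappa y^2.\tag{5}$$
The substitution $y=bx$, $X=b^2V(x)$, $E=b^2Y(x)$ gives
$$Y=\tfrac12x^2+(xV)'-\tfrac14b^2x^2(xV'+2V),\qquad YY'+n(V-\tfrac12x^2)V'=(n+4)x(1-b^2V).\tag{6}$$
For $\xi_1=V/x-1$ and $\xi_2=Y/x-2$ this system reads
$$x\xi_1'=\xi_2-2\xi_1+\dots,\qquad x\xi_2'=-\tfrac12(n+4)\xi_2+\dots$$
The omitted terms are analytic, and are either $O(x)$ or at least quadratic in $\xi$.

We use the Briot–Bouquet theorem [14]. Let $F$ be analytic with $F(0,0)=0$, and let no eigenvalue of $\partial_\xi F(0,0)$ be a positive integer. Then $x\xi'=F(x,\xi)$ has a unique analytic solution with $\xi(0)=0$, and this solution depends analytically on parameters. Here both eigenvalues are negative. Hence there is one solution with $V=x+O(x^2)$, and it is analytic in $b^2$, including $b=0$.

*Second, we follow this solution toward $z=-1$ at fixed $\kappa>0$.* While $\Delta$ and $P$ are positive, we have $0<\Delta<1$ and $E>1-|z|$, so Eq. (3) is regular. Since $\int P\,dz<1$, integration of (3) shows that $E$ stays bounded. Exactly one of three things therefore happens:

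(i) $\Delta$ vanishes at some $z_1>-1$, with $P(z_1)>0$;

(ii) $P$ vanishes at some $z_1>-1$, with $\Delta(z_1)>0$;

(iii) both remain positive on $(-1,1)$, in which case we set $z_1=-1$.

The two functions cannot vanish together, since that would force $\Delta\equiv0$.

The zero in case (i) is simple. So is the zero in case (ii). Indeed, if $P=P_z=0$ at $z_1$, the derivative of (3) gives $Es^2P_{zz}=-\Delta^2<0$. This contradicts $P>0$ for $z>z_1$. Consequently, cases (i) and (ii) each occupy an open set of $\kappa$.

*Third, we show that cases (ii) and (iii) require $\kappa<1$.* For $z_1<z\le0$, Eq. (3) gives $E_z<0$, so that
$$(s^3P)_z=s(E_z+\Delta)\le s\Delta .$$
The product $s^3P$ tends to zero at $z_1$; in case (iii) this holds because $s^2P=E-1+z\Delta$ is bounded. Both $s$ and $\Delta$ increase on this interval. Integration therefore gives $s^3P\le(1+z)s\Delta$, that is,
$$P\le\frac{\Delta}{1-z}\qquad(z_1<z\le0).\tag{7}$$
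In case (iii) this proves that $P$ is bounded at $z=-1$.

Now multiply (3) by $s^{n+1}$. Direct differentiation shows that the result can be written as
$$(1-\kappa)s^{n+1}\Delta=\frac{dW}{dz}+(n+1)s^{n+3}P\Big[\frac{zP}2+\frac{n+2}{n+3}\Delta\Big],\tag{8}$$
$$W=s^{n+3}\Big[P+\frac{s^2P^2}2-z\Delta P-\frac{\Delta^2}{n+3}\Big].$$
We have $W(1)=0$ and $W(z_1)\le0$. The bracket in (8) is positive for $z\ge0$, and by (7) it is positive for $z<0$ as well. Integrating (8) from $z_1$ to 1 gives $\kappa<1$. In particular, $\kappa=1$ belongs to case (i).

*Fourth, we show that small $\kappa$ belongs to case (ii) when $N<N_*$.* By continuity in $b$, it is enough to prove that at $b=0$ the derivative $V'$ reaches a simple zero at finite $x$. At $b=0$, Eq. (5) becomes
$$Y^2+nV^2-nx^2V+2n\int_0^xtV\,dt=(n+4)x^2,\qquad Y=\tfrac12x^2+(xV)'.\tag{9}$$
As long as $V'>0$, the function $Y$ is positive and locally bounded, so the solution can be continued. Define
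$$\alpha=\frac{n-6}{6(n+6)},\qquad B=3\alpha+\tfrac12,\qquad Q(t)=(3t+\tfrac12)^2+nt^2-\tfrac12nt .$$
Then
$$Q(\alpha)=\frac{n(72+12n-n^2)}{18(n+6)^2},\qquad Q'(\alpha)=\frac{n(6-n)}{6(n+6)} .$$
Thus $Q(\alpha)>0$ precisely when $N<N_*$. At $N=N_*$ the polynomial $V=x+\alpha x^2$ solves (9) exactly.

Write $V=x+\alpha x^2-w$ and $v=\int_0^xtw\,dt$, so that $Y=2x+Bx^2-v''$. Equation (9) becomes
$$(2x+Bx^2)v''+n\big[1+(\alpha-\tfrac12)x\big]v'+nv=\tfrac12\big[Q(\alpha)x^4+v''^2+nw^2\big].\tag{10}$$
Its series starts with $v=Q(\alpha)x^5/[10(n+8)]$. Hence $v^{(5)}(0)>0$.

Suppose that $v^{(5)}$ has a first zero while $Y>0$. Up to that point $v^{(4)}>0$ and
$$w'''(x)=\int_0^1t^3v^{(5)}(tx)\,dt>0 .$$
So $w$ is convex and $w'\ge w/x$. At the zero we have $xw''''=-4w'''$, and the fourth derivative of (10) gives
$$Yv^{(6)}=12Q(\alpha)-2Q'(\alpha)v^{(4)}+3\big(v^{(4)}\big)^2+n\big[3w''^2+4w'''(w'-w/x)\big].$$
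The right side is positive. For $n\ge6$ this is because $Q'(\alpha)\le0$. For $n<6$ it is because $Q'(\alpha)^2<36Q(\alpha)$. But $v^{(6)}\le0$ at a first zero of $v^{(5)}$, so no such zero exists. Hence $V'''=-w'''<0$.

Suppose now that $V'>0$ for all $x$. Then $V''$ decreases to a limit $2\alpha_\infty$ with $0\le\alpha_\infty<\alpha$, which requires $n>6$. Dividing (9) by $x^4$ and letting $x\to\infty$ gives $Q(\alpha_\infty)=0$. However, $Q$ is convex and $Q'(\alpha)<0$, so $Q(\alpha_\infty)>Q(\alpha)>0$. This contradiction shows that $V'$ vanishes at finite $x$. The zero is simple because $V'$ is strictly concave and $V'(0)=1$.

Cases (i) and (ii) thus occupy disjoint, nonempty, open subsets of $0<\kappa\le1$. They cannot cover this interval. Some $\kappa$ therefore belongs to case (iii), and by the third step it is less than 1. This completes the proof. The argument does not address uniqueness or stability, for which the evidence remains numerical [6,7,9].

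The exact solution at $N_*$ also yields the exponents just below $N_*$. We use matched asymptotic expansions on the branch that leaves the dimensional-reduction fixed point there [9]. Insert $X=by+X_2y^2+X_3y^3+\dots$ into (5). The orders $y^3$ to $y^6$ give
$$X_2=\frac{n-6-2\kappa}{6(n+6)},\qquad Q(X_2)+\tfrac12\kappa X_2-3b^2+2(n+8)bX_3=0,\tag{11}$$
$$\big(8B+2n\alpha-\tfrac35n\big)X_3+\big[2(n+10)X_4-\tfrac{17}2\alpha-\tfrac34\big]b=0,\qquad\big(10B+2n\alpha-\tfrac23n\big)X_4=2B\alpha .\tag{12}$$
In (12) we kept the leading order in $b$ and dropped a term proportional to $bX_5$.

The last omission is justified as follows. To first order in $b^2$ and $N_*-N$, the correction to $V$ obeys a linear equation with the left side of (10) and a polynomial source. At large $x$ the homogeneous solutions behave as $x^3$ and $x^{4+2\sqrt3}$. The correction to $v$ is a polynomial if $X_5=0$. Otherwise it contains a term ${\cal A}x^{4+2\sqrt3}$ with ${\cal A}\propto b^3X_5$. In the original variables this term is ${\cal A}b^{-2\sqrt3}y^{4+2\sqrt3}$. It must match the weak singularity of the dimensional-reduction fixed point [7,9], whose amplitude is finite. Hence ${\cal A}=O(b^{2\sqrt3})$, which is small compared with the terms of order $b^2$ that we keep.

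At $N_*$ we have $\alpha=(2\sqrt3-3)/6$ and $B=\sqrt3-1$. Equation (12) gives
$$X_4=-\frac{3-\sqrt3}{12},\qquad X_3=-\frac{5(117+80\sqrt3)}{264}\,b .$$
To first order, $Q(X_2)=(9-5\sqrt3)[(N_*-N)/9+\kappa/18]$ and $b^2=(3\sqrt3-5)\kappa/4$. Equation (11) then yields
$$\kappa=\frac{11(9-5\sqrt3)}{549+350\sqrt3}\,(N_*-N)+O\big((N_*-N)^{\sqrt3}\big).\tag{13}$$
Together with (2), this determines both exponents. In units of the dimensional-reduction value $\epsilon/(N-2)$,
$$\eta\simeq1+1.97\times10^{-4}(N_*-N),\qquad\bar\eta\simeq1+3.43\times10^{-3}(N_*-N).$$
The deviation is linear, with a very small slope and a correction of irrational order. Equation (13) is meant only for $N_*-N\ll1$.

We now turn to $D=6-\epsilon$ and the Ginzburg–Landau model
$$H=\int d^Dx\Big[\tfrac12(\nabla{\bf m})^2+\frac g{4!}({\bf m}^2)^2-{\bf h}{\bf m}\Big],$$
where $\bf h$ is white noise of unit variance. The operators of Ref. [6] are $A_k=\sum_{ab}|{\bf m}_a-{\bf m}_b|^{2k}$ with $k>1$.

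At zero temperature all replicas obey the same equation of motion. Their difference $\chi$ therefore satisfies, to leading order,
$$(-\nabla^2+U)\chi=0,\qquad U^{\alpha\beta}=\frac g6\big({\bf m}^2\delta^{\alpha\beta}+2m^\alpha m^\beta\big).$$
An insertion of $A_k$ adds the disorder average $\langle|\chi|^{2k}\rangle$ to the two-replica effective action. Each of its $p=2k$ lines ends in an external leg. Any other term it generates thus has additional fields, gradients or replica sums, and the mixing is triangular, as in Refs. [6,10].

The scaling dimension is $d_k=k(D-2)+\gamma_k$, where $\gamma_k$ follows from the divergences of $\langle|\chi|^{p}\rangle$. References [6,10] compare $d_k$ with $D$. The functional RG [11] assigns different powers of the temperature and uses the exponent
$$\omega_k=d_k-D-2(k-2)=(k-1)(D-4)+\gamma_k .$$
The two criteria of relevance coincide at $k=2$.

We expand $\chi=\chi_0-GU\chi_0+GUGU\chi_0-\dots$ with $G=1/q^2$. The bare correlator of $\bf m$ is $C=1/q^4$. A vertex on one line of the operator contributes $(g/6)\,{\bf m}K{\bf m}$, where
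$$K=(\chi\cdot\bar\chi)\,{\bf 1}+\chi\bar\chi^T+\bar\chi\chi^T .$$
Here $\bar\chi=\partial/\partial\chi$ always stands to the right. On $|\chi|^p$, the traces ${\rm Tr}K^2$ and ${\rm Tr}K^3$ take the values
$$T_2=(N+6)p(p-1)+2p(p+N-2)=p[(N+8)p+N-10],$$
$$T_3=p(p-2)\big[(N+14)(p-1)+12(p+N-2)\big].$$

The self-energy of the lines contributes $p\eta/2$ to $\gamma_k$, where $\eta$ is the exponent of the pure model in $D-2$ dimensions. Tadpoles vanish in dimensional regularization. Through order $g^3$, four diagrams remain:

- $I_2$: two lines joined by two correlators $C$.
- $I_c$: the same diagram with $\bf m$ corrected once by the equation of motion. Its weight is $-4(g/6)^3{\rm Tr}KK'$, where $K'=2K+{\bf 1}\,{\rm Tr}K$.
- $I_a$: a triangle of correlators with two vertices on the same line. Summing over the index between these vertices gives the weight $-8(g/6)^3{\rm Tr}KK''$, where $K''=[(N+8)K-K']/2$.
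- $I_3$: a triangle with its vertices on three different lines.

The operator is therefore multiplied by
$$1+\frac{g^2}{36}T_2I_2-\frac{g^3}{54}\Big[(N+8)T_2I_a+(I_c-I_a)\,{\rm Tr}KK'\Big]-\frac{g^3}{162}T_3I_3 .\tag{14}$$

With $\Pi(q)=\int_l l^{-2}(q-l)^{-4}$ and $\Xi(q)=\int_l l^{-4}(q-l)^{-4}$, the first three integrals are
$$I_2=\int_q\frac{\Xi}{q^4},\qquad I_c=\int_q\frac{\Pi\,\Xi}{q^4},\qquad I_a=\int_q\frac1{q^4}\int_l\frac{\Pi(l)}{l^4(q-l)^4}.$$
They follow from the standard formula
$$\int_l\frac{1}{l^{2a}(q-l)^{2c}}=\frac{{\cal G}(a){\cal G}(c){\cal G}(D-a-c)}{(4\pi)^{D/2}}\,q^{D-2a-2c},\qquad{\cal G}(a)=\frac{\Gamma(D/2-a)}{\Gamma(a)} .$$
We absorb $(4\pi)^{-D/2}e^{-\gamma_E\epsilon/2}$ per loop into $g$. Up to relative corrections of order $\epsilon^2$,
$$\Pi=\frac{1+\epsilon}{\epsilon}q^{-\epsilon},\qquad\Xi=(1+\epsilon)q^{-2-\epsilon}.$$
The inner integral of $I_a$ equals $\Pi\,\Xi$ to the same accuracy. The last integration, over $q>1$, gives $(1+3\epsilon/4)/(r\epsilon)$ for an $r$-loop diagram. Hence
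$$I_2=\frac{1+7\epsilon/4}{2\epsilon}+O(\epsilon),\qquad I_a=\frac{1+11\epsilon/4}{3\epsilon^2}+O(1),\qquad I_c-I_a=O(1).$$

The diagram $I_3$ has no subdivergences and can be evaluated at $D=6$. It belongs to the family of rings $I_r={\rm Tr}(CG)^r$, where $G$ acts as multiplication by $G(x)=16/x^4$ in our units. The functions $|x|^{-1+i\nu}Y_{j-2}$, with spherical harmonics $Y_{j-2}$ and $j\ge2$, diagonalize $x^4\nabla^4$. The eigenvalues are $[\nu^2+(j-1)^2][\nu^2+(j+1)^2]$. The degeneracies are $j^2M/12$, where $M=j^2-1$.

Integrating over $\nu$, we find $\sum_{r\ge2}(-1)^{r+1}t^rI_r/r=f(t)\ln L$, where $L$ is the ratio of the cutoffs and
$$f(t)=\sum_{j\ge2}\frac{j^2M}{12}\Big[\sqrt{2j^2+2+2\sqrt{M^2+16t}}-2j-\frac{4t}{jM}\Big].\tag{15}$$
At small $t$,
$$f=-\frac{t^2}3\sum_j\frac{5j^2-1}{jM^2}+\frac{2t^3}3\sum_j\frac{21j^4-6j^2+1}{j^3M^4}+\dots=-\frac{t^2}2+\frac{t^3}3+\dots$$
Both sums telescope. With $e=j(j-1)$, their terms are the successive differences of $5/(2e)+1/e^2$ and of $7/(2e^3)+1/e^4$. The $t^2$ term reproduces the pole of $I_2$, and the $t^3$ term gives $I_3=1/(3\epsilon)+O(1)$.

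We now substitute $g=u+(N+8)u^2/(3\epsilon)$ into (14). The poles are
$$\frac{T_2}{36}\Big[\frac{u^2}{2\epsilon}+(N+8)u^3\Big(\frac1{9\epsilon^2}-\frac1{36\epsilon}\Big)\Big]-\frac{T_3u^3}{486\,\epsilon}.$$
A simple pole $u^r/\epsilon$ contributes $-ru^r$ to the anomalous dimension. Therefore
$$\gamma_k=\frac{p\eta}2-\frac{T_2u^2}{36}\Big[1-\frac{N+8}{12}u\Big]+\frac{T_3u^3}{162}.\tag{16}$$
The pure model supplies [15]
$$\eta=\frac{(N+2)u^2}{18}\Big[1-\frac{N+8}{12}u\Big],\qquad u=\frac{3\epsilon}{N+8}+\frac{9(3N+14)\epsilon^2}{(N+8)^3}.$$
This gives the three-loop result
$$\gamma_k=-\frac{k[(N+8)k-6]}{(N+8)^2}\Big\{\epsilon^2+\Big[\frac{6(3N+14)}{(N+8)^2}-\frac14\Big]\epsilon^3\Big\}+\frac{2k(k-1)[2(N+26)k+11N-38]}{3(N+8)^3}\,\epsilon^3+O(\epsilon^4).\tag{17}$$

The $\epsilon^2$ term agrees with Refs. [6,10]. The two-line part of the new term can be checked independently. In the supersymmetric formulation, the antisymmetric product $\chi_1^{[\alpha}\chi_2^{\beta]}$ is a component of the curl of the conserved O(N) current. It therefore has no anomalous dimension. For this operator $p=2$, $T_2=2(N+2)$ and $T_3=0$, and (16) indeed vanishes at both orders.

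For the Ising model, Eq. (17) gives
$$\omega_2=2-\epsilon-\frac8{27}\epsilon^2-\frac{110}{729}\epsilon^3+\dots,\qquad\omega_2^2=4-4\epsilon-\frac5{27}\epsilon^2-\frac8{729}\epsilon^3+\dots\tag{18}$$
According to Ref. [11], the fixed point merges with another one when $\omega_2$ vanishes, and $\omega_2$ has a square-root singularity there. In that case the quantity to extrapolate is $\omega_2^2$; see Ref. [16] for this use of the square-root law.

The new coefficient supports this picture. A vanishing cubic term in $\omega_2^2$ would require the coefficient $-108/729$ in $\omega_2$, and the calculation gives $-110/729$. Table I shows that the zero of $\omega_2$ keeps moving with the order, whereas the zero of $\omega_2^2$ settles at $D\approx5.04$. This lies within the nonperturbative estimate $5.11\pm0.09$. It is an extrapolation without a controlled error, and the method deteriorates when the zero lies further from six dimensions. At $N=18$ it gives $D\approx4.7$ instead of 4.

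At large $N$ the same approach works in any dimension $4<D<6$. Summing the chains of bubbles splits $U$ into two parts. One is a scalar with the correlator $\Xi/(2N\Pi^2)$. The other is a nonlocal term $m^\alpha(N\Pi)^{-1}m^\beta$.

At order $1/N$ only two diagrams connect different lines. Exchange of the scalar gives $J=\int_q\Xi/(2N\Pi^2q^4)$ for each of the $p(p-1)/2$ pairs. In the other diagram the nonlocal term sits on two lines, and the two fields nearest to the operator are contracted. This produces $\frac12\chi^2\bar\chi^2\simeq pN/2$ times $2J/N$, that is, $pJ$.

The one-loop formula gives $\Xi/\Pi=(6-D)/q^2$ and $J=\eta\ln L$, where
$$\eta=\frac{2(6-D)\,\Gamma(D-4)}{N\,\Gamma(D/2)\,\Gamma(D/2-2)^2\,\Gamma(3-D/2)}$$
is the known large-$N$ exponent [15]. Adding the self-energy, we obtain at fixed $k$
$$\omega_k=(k-1)(D-4)-2k^2\eta+O(N^{-2}).\tag{19}$$
Near six dimensions this agrees with (17). In $4+\epsilon$ dimensions it gives
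$$\omega_{3/2}=\epsilon\Big[\frac12-\frac{9(1-\epsilon)}{2N}\Big],\qquad\omega_2=\epsilon\Big[1-\frac{8(1-\epsilon)}N\Big].$$
These are the two-loop eigenvalues of Sakamoto, Mukaida and Itoi [17]. Equation (19) thus joins the expansions about the two critical dimensions.

It remains to consider large $k$ at $D=6-\epsilon$. At order $u^r$ at most $r$ lines carry vertices, so the highest power of $k$ is $k^r$. It comes from diagrams with every vertex on its own line, and these are products of rings. The rings exponentiate into a Gaussian determinant. To this accuracy $K$ has the eigenvalue $3p$ once and the eigenvalue $p$ with multiplicity $N-1$. Hence, to all orders in $k\epsilon$,
$$\gamma_k=\tfrac12f(2ku)+\tfrac12(N-1)f(2ku/3)+O(\epsilon).\tag{20}$$
At large $t$ the sum (15) becomes an integral:
$$f\simeq\frac1{128}\int_0^\infty y^2\Big[\ln\Big(1+\frac{16t}{y^2}\Big)-\frac{16t}{y^2}\Big]dy=-\frac\pi6t^{3/2}.$$
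The quadratic growth of $|\gamma_k|$ therefore ends at $k\sim1/\epsilon$. At that point $\gamma_k$ is of order one, while $d_k$ is of order $1/\epsilon$.

For still larger $k$ we use the saddle-point method for operators of large charge [18], treating $\bar\chi$ as the response field of $\chi$. When $k\epsilon\gg1$, short wavelengths dominate the rings. Their sum is then equivalent to a local term $-\lambda\rho^{3/2}$ in the action, where $\rho=\bar\chi\cdot\chi$. Comparison with (20) gives
$$\lambda=\tfrac23\pi^{5/2}c_Nu^{3/2},\qquad c_N=1+3^{-3/2}(N-1).$$
Additional loops change $\lambda$ by a relative amount of order $u\ln(k\epsilon)$, which is small for $k\lesssim\epsilon^{-3}$.

We map space to the cylinder $\mathbb R\times S^5$, whose cross-section has volume $\pi^3$. The saddle point continuously connected to the free theory is $\chi\propto e^{-\mu\tau}$, $\bar\chi\propto e^{\mu\tau}$. It satisfies
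$$\mu^2=4-\tfrac32\lambda\rho^{1/2},\qquad2k=2\pi^3\mu\rho,\qquad d_k=\pi^3\big[(\mu^2+4)\rho-\lambda\rho^{3/2}\big].$$
Eliminating $\rho$, we find
$$k=\frac{\mu(4-\mu^2)^2}{\pi^2c_N^2u^3},\qquad\frac{d_k}{2k}=\frac{5\mu^2+4}{6\mu}.\tag{21}$$
As $k$ grows, $\mu$ decreases from 2 to $2/\sqrt5$. The latter value is reached at
$$k_c=\frac{512}{25\sqrt5\,\pi^2c_N^2u^3},$$
which is about $25/\epsilon^3$ for the Ising model.

Throughout this range $d_k/2k\ge2\sqrt5/3>1$. The operators $A_k$ are therefore irrelevant by both criteria up to $k_c$, far beyond the proposed threshold $k\sim\epsilon^{-2}$. This agrees with the expectation of Ref. [10] and does not rely on level repulsion. Above $k_c$ the saddle point is complex, as in the pure model above four dimensions [19], and we draw no conclusion there.

In conclusion, the one-loop RG equation of the RF O(N) model has a non-analytic fixed point for every $3\le N<8+6\sqrt3$. Its exponents obey the strict inequalities (4) and, near the threshold, are given by (2) and (13). The dimensions of the operators $A_k$ are given by (17) at three loops, by (19) at large $N$, and by (20) and (21) at large $k$. Within these expansions, high powers of the replica difference do not destabilize dimensional reduction near six dimensions. The three-loop series points instead to $A_2$ and, for the Ising model, to a dimension slightly above five.

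**References**

[1] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] A. Aharony, Y. Imry and S.-k. Ma, Phys. Rev. Lett. **37**, 1364 (1976); G. Parisi and N. Sourlas, ibid. **43**, 744 (1979).

[3] J. Z. Imbrie, Phys. Rev. Lett. **53**, 1747 (1984); J. Bricmont and A. Kupiainen, ibid. **59**, 1829 (1987).

[4] N. G. Fytas et al., Phys. Rev. Lett. **116**, 227201 (2016); **122**, 240603 (2019).

[5] D. S. Fisher, Phys. Rev. B **31**, 7233 (1985).

[6] D. E. Feldman, arXiv:cond-mat/0010012; Phys. Rev. Lett. **88**, 177202 (2002).

[7] P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. **96**, 197202 (2006); M. Tissier and G. Tarjus, arXiv:cond-mat/0606698.

[8] G. Tarjus, I. Balog and M. Tissier, arXiv:1304.4146.

[9] M. Baczyk, G. Tarjus, M. Tissier and I. Balog, arXiv:1312.6375.

[10] A. Kaviraj, S. Rychkov and E. Trevisani, JHEP **03** (2021) 219; arXiv:2112.06942.

[11] G. Tarjus, M. Tissier and I. Balog, SciPost Phys. **19**, 001 (2025).

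[12] P. Dey and D. Dhar, arXiv:2612.15684.

[13] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[14] K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé* (Vieweg, 1991).

[15] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena* (Oxford University Press, 2002).

[16] S. Gukov, Nucl. Phys. B **919**, 583 (2017).

[17] Y. Sakamoto, H. Mukaida and C. Itoi, arXiv:cond-mat/0603195.

[18] G. Badel, G. Cuomo, A. Monin and R. Rattazzi, JHEP **11** (2019) 110.

[19] S. Giombi and J. Hyman, arXiv:2011.11622.

**TABLE I.** Dimension $D$ at which the truncated series (18) for the RF Ising model vanish.

| Last order kept | $\epsilon$ | $\epsilon^2$ | $\epsilon^3$ |
|---|---|---|---|
| $\omega_2=0$ | 4 | 4.59 | 4.75 |
| $\omega_2^2=0$ | 5 | 5.042 | 5.045 |
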